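\documentclass[preprint,aps,nofootinbib]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Maximum Shear Viscosity over Entropy Density at a Phase Transition?---Examples at Weak Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many fluids have their smallest ratio of shear viscosity to entropy density, $\eta/s$, near a phase transition. Weakly coupled scalar theories are known in which $\eta/s$ instead falls monotonically through the transition. We show that the usual behavior can be reversed completely. In an $O(N)$ model coupled to one massive scalar, $\eta/s$ rises below the second order transition temperature $T_c$ and falls above it, with a cusp maximum at $T_c$. With more massive fields, the peak can be made arbitrarily narrow and arbitrarily high relative to its surroundings. The rise is caused by decays that the condensate opens, and it already occurs in the pure $O(N)$ model for every $N\geq 2$. The results are derived analytically from the leading order Boltzmann equation with Bose statistics, with no relaxation time approximation or truncation.
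\end{abstract}

\maketitle

\section{Introduction}

At what temperature does a substance come closest to being a perfect fluid? Since the work of Kovtun, Son and Starinets \cite{KSS}, the standard measure has been $\eta/s$. For water, helium, nitrogen and QCD matter the answer appears to be ``near the phase transition'' \cite{CKM,CN}, and a recent lattice study of the gluon plasma agrees \cite{Ding}. A weakly coupled real scalar field also has a minimum at the transition temperature $T_c$. This led to the proposal that the rule is general, and in particular that it holds in $O(N)$ models \cite{Chen07}.

The rule has exceptions. Chen, Hsieh and Lin \cite{CHL} found numerically that $\eta/s$ can decrease monotonically through $T_c$ in a mixture of two scalar fields that do not interact with each other. Chen, Huang, Hsieh and Lin \cite{CHHL} obtained the same behavior in an interacting large $N$ model, with the decay $\sigma\to\pi\pi$ closed by an explicit pion mass. With the decay open they saw a second dip below $T_c$, but cautioned that this computation might not be reliable. A minimum below $T_c$ was also found in a strongly coupled $\sigma$ model \cite{Dobado}. In holography, higher derivative terms make $\eta/s$ temperature dependent \cite{BC,CGS}; in Ref.~\cite{BC} it rises up to $T_c$ and then stays constant.

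Two nonrelativistic results are also close to ours. In a dilute Bose gas, collisions between thermal atoms and the condensate help to relax shear stress \cite{KD,NG}. Our mechanism is a relativistic version of this. In $^3$He the viscosity drops just below the superfluid transition by an amount proportional to the gap \cite{PSB}, which implies a local maximum of $\eta/s$ in that Fermi liquid.

In this paper we show that $\eta/s$ can peak at $T_c$ in weakly coupled scalar field theory, the setting from which the rule drew its theoretical support. We also show that there is no limit to the relative height or the sharpness of the peak. In contrast to Ref.~\cite{CHL}, all the fields exchange energy and momentum, so that they form one fluid. As in Refs.~\cite{Chen07,CHL,CHHL}, our physical input is the Boltzmann equation at weak coupling. The shapes of the curves then follow from inequalities. The only numerical input is two constants computed by Moore \cite{Moore}.

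\section{The model}

Consider an $N$-component real field $\phi$ and heavy real fields $S_i$, with
\begin{eqnarray}
\mathcal{L}&=&\frac12(\partial_\mu\phi)^2-\frac12\mu^2\phi^2-\frac{\lambda}{4}(\phi^2)^2-\frac{b\lambda}{2}\,\phi^2\,\mathcal{O}\notag\\
&&+\frac12\sum_i\left[(\partial_\mu S_i)^2-M_i^2S_i^2\right]-\frac h4\Big(\sum_iS_i^2\Big)^2 .
\end{eqnarray}
Here $\mu^2<0$ and $\lambda,b,h>0$. We study three cases:
\begin{itemize}
\item[I.] $N\geq2$, with no heavy field.
\item[II.] $N\geq2$, with one field $S$ of mass $M$, and $\mathcal{O}=S^2$.
\item[III.] $N=1$, with $K$ fields $S_k$ of mass $M$, $K$ fields $S_k'$ of mass $2M$, and $\mathcal{O}=\sum_k(S_k+S_k')^2$.
\end{itemize}
We trade $\mu^2$ for $T_c$ and write $\tau=T/T_c$, $m=M/T$ and $m_c=M/T_c$. We set $h=\sqrt\lambda$, so that $\lambda\ll h\ll1$, and send $\lambda\to0$ at fixed $\tau$, $m_c$, $b$, $N$ and $K$. At leading order,
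\begin{equation}
\frac{\eta}{s}=\frac{F(\tau)}{\lambda^2}.
\end{equation}
We will establish the following.

\emph{Case I.} $F$ is strictly increasing for $\tau\leq1$ and constant for $\tau\geq1$. Moreover,
\begin{equation}
\frac{d\ln F}{d\tau}\bigg|_{\tau\to1^-}\simeq0.71\,\frac{N-1}{N},\qquad F(0^+)<0.75\,F(1). \label{resI}
\end{equation}

\emph{Case II.} Fix any $N\geq2$, $b>0$ and $0<\tau_0<1$. For all sufficiently small $m_c>0$, $F$ is strictly increasing on $[\tau_0,1]$ and strictly decreasing on $[1,\infty)$. The maximum is a cusp: $F(1)-F(\tau)\geq c|\tau-1|$ near $\tau=1$, with $c>0$. If $N\geq4$ and both $b$ and $m_c$ are small enough, it is the absolute maximum of $F$ on $0<\tau<\infty$.

\emph{Case III.} For every $0<\epsilon<1/2$ there are $m_c$, $K$ and $b$ such that
\begin{equation}
F(\tau)<\epsilon\,F(1)\qquad\text{whenever}\quad\tau\geq\epsilon\quad\text{and}\quad|\tau-1|\geq\epsilon . \label{resIII}
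\end{equation}

Below, $c$ and $C$ denote positive constants whose values may change from line to line.

\subsection{Quasiparticles and their collisions}

The condensate $v=|\langle\phi\rangle|$ obeys
\begin{equation}
\lambda v^2=-\mu^2-\frac{N+2}{12}\lambda T^2-b\lambda J(T),\qquad J(T)=\sum_i\int\frac{d^3k}{(2\pi)^3}\frac{n(E_i)}{E_i},
\end{equation}
where $n$ is the Bose distribution and the sum runs over the heavy fields. These fields shift the quartic coupling only by $O(\lambda^2)$, so the transition is of second order. Define $r=v^2/T^2$. It vanishes for $\tau\geq1$, and for $\tau<1$
\begin{equation}
r=\frac{N+2}{12}\left(\frac1{\tau^2}-1\right)+b\,\frac{J(T_c)-J(T)}{T^2}. \label{r}
\end{equation}
Both terms are nonnegative and decrease with $T$. Note that $r$ is of order $\lambda^0$.

Below $T_c$ the light particles are $N-1$ Goldstone bosons $\pi$ and one $\sigma$, with $m_\sigma^2=2\lambda v^2$. In both phases the light masses are at most $O(\sqrt\lambda\,T)$, and the relative shifts of the heavy masses vanish with $\lambda$. The entropy is therefore that of a free gas. From now on, energies and momenta are in units of $T$. Then
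\begin{equation}
\frac{s}{T^3}=N\hat s(0)+\sum_i\hat s(M_i/T),\qquad
\hat s(m)=\int_m^\infty\frac{dE}{2\pi^2}E\sqrt{E^2-m^2}\,\big[(1+n)\ln(1+n)-n\ln n\big].
\end{equation}
We have $\hat s(0)=2\pi^2/45$, and $\hat s\propto m^{5/2}e^{-m}$ at large $m$. Differentiating under the integral gives
\begin{equation}
-\frac1{12}\leq\frac{d\hat s}{dm^2}<0 . \label{ds}
\end{equation}

The quartic vertices give collision rates of order $\lambda^2T$ for the light particles. The condensate adds cubic vertices of strength $\lambda v$. Exchange diagrams built from two of them are suppressed relative to the contact amplitude by $\lambda r$ at thermal momenta. However, a single cubic vertex gives a decay whenever the masses allow one. For a particle of thermal energy, the rate is
\begin{equation}
\Gamma_{1\leftrightarrow2}\sim\frac{(\lambda v)^2}{T}=r\,\lambda^2T .
\end{equation}
Decays and inverse decays thus contribute at leading order. They are $\sigma\leftrightarrow\pi\pi$ in cases I and II, and $S_k'\leftrightarrow S_k\sigma$ in case III.

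The concern of Ref.~\cite{CHHL} was that the $\pi\pi$ cross section is large at the $\sigma$ pole. That pole describes the production of a real $\sigma$, which then travels for a mean free time. We therefore keep $\sigma$ as a quasiparticle and count the on-shell poles of the $2\leftrightarrow2$ amplitudes once, as successive $1\leftrightarrow2$ reactions. One such reaction lasts a time $T/m_\sigma^2\sim1/(\lambda rT)$. For $r\gg\lambda$ this is much shorter than the time $1/(\lambda^2T)$ between collisions, so successive reactions do not interfere. This formation time criterion is the one used for $1\leftrightarrow2$ processes in gauge theories \cite{AMYkin}.

\subsection{The variational problem}

We use the standard variational form of the linearized Boltzmann equation \cite{Jeon,AMY,Moore}. In a shear flow, the departure of species $a$ from equilibrium is proportional to $u^2X_a^{ij}$ contracted with the shear tensor, where
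\begin{equation}
u(E)=\sqrt{n(1+n)}=\frac1{2\sinh(E/2)},\qquad X_a^{ij}(\mathbf p)=\sqrt{\tfrac32}\left(\hat p^i\hat p^j-\tfrac13\delta^{ij}\right)\chi_a(p).
\end{equation}
Thus $|X_a|^2=\chi_a^2$. The viscosity is
\begin{equation}
\eta=\frac{T^3}{15\lambda^2}H[Q],\qquad H[Q]=\max_\chi\big(2L[\chi]-Q[\chi]\big), \label{var}
\end{equation}
with
\begin{eqnarray}
L[\chi]&=&\sum_a\int\frac{d^3p}{(2\pi)^3}\,u^2\,\frac{p^2}{E}\,\chi_a ,\notag\\
Q[\chi]&=&\sum_{\rm reactions}\int d\Gamma\,\frac{|\mathcal T|^2}{\lambda^2}\,\Big|\sum_{\rm in}X-\sum_{\rm out}X\Big|^2,\\
d\Gamma&=&(2\pi)^4\delta^4(P_{\rm in}-P_{\rm out})\prod_i\frac{u(E_i)\,d^3p_i}{(2\pi)^32E_i}.\notag
\end{eqnarray}
Here $\mathcal T$ is the amplitude. The sum runs over ordered species labels, with a factor $1/8$ for $2\leftrightarrow2$ reactions and $1/2$ for decays. Every reaction adds a nonnegative term to $Q$.

The basic quadratic form is the one for four massless legs,
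\begin{equation}
A[\chi]=\int d\Gamma\,|X_1+X_2-X_3-X_4|^2 .
\end{equation}
We prove in the Appendix that
\begin{equation}
c\|\chi\|^2\leq A[\chi]\leq C\|\chi\|^2,\qquad\|\chi\|^2=\int_0^\infty dp\,p\,u^2\chi^2, \label{coer}
\end{equation}
and we give a lower bound for massive particles as well. Each of our species scatters elastically on itself. These bounds therefore imply that $Q$ dominates a weighted $L^2$ norm and that $L^2\leq CQ$. By Fatou's lemma, the functions with finite $Q$ form a Hilbert space with squared norm $Q$. Hence Eq.~(\ref{var}) has a unique maximizer, for which $Q=L=H$.

We need two general facts. First, let $Q\leq Q'$ have maximizers $\chi$ and $\chi'$. Completing the square gives $H[Q]-Q[\chi-\chi']=2L[\chi']-Q[\chi']\geq H[Q']$, so
\begin{equation}
H[Q]-H[Q']\geq Q[\chi-\chi']\geq0 . \label{mono}
\end{equation}
Second, for an increasing sequence of such forms,
\begin{equation}
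Q_j\uparrow Q_\infty\quad\Longrightarrow\quad H[Q_j]\downarrow H[Q_\infty], \label{lim}
\end{equation}
where $Q_\infty$ may be infinite on some functions. This is the monotone convergence theorem for quadratic forms \cite{Simon}. To see it, let $H_*=\lim H[Q_j]$. The maximizers are bounded in the $Q_1$ norm, so a subsequence has a weak limit $\chi$, with $L[\chi]=H_*$. Lower semicontinuity gives $Q_j[\chi]\leq H_*$ for each $j$. Thus $H[Q_\infty]\geq2H_*-H_*=H_*$, and Eq.~(\ref{mono}) gives the reverse inequality.

We now reduce the problem to one unknown function. Collisions among the heavy particles enter $Q$ with the coefficient $h^2/\lambda^2\to\infty$. By Eq.~(\ref{lim}), $\chi_S=0$ at leading order. The heavy particles stay in local equilibrium, but they still carry entropy and scatter the light ones.

The decay $\sigma\to\pi_a\pi_a$ has amplitude $2\lambda v$ and is collinear at thermal energies. In terms of the pion energies $x$ and $y$, its phase space is $dx\,dy/(32\pi^3)$, restricted to $4xy>m_\sigma^2/T^2$. It adds $rD$ to $Q$, where
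\begin{equation}
D=\frac{N-1}{16\pi^3}\int dx\,dy\,u(x)u(y)u(x+y)\,\big[\chi_\sigma(x+y)-\chi_\pi(x)-\chi_\pi(y)\big]^2 . \label{D}
\end{equation}
By Eq.~(\ref{lim}), the restriction can be dropped as $\lambda\to0$.

A finite $Q$ then requires $\chi_\sigma=\chi_\pi$. Indeed, $u(x)\simeq1/x$ at small $x$, and $\int_0^1dx\,\chi_\pi^2/x$ is finite by Eq.~(\ref{coer}). So, for any compact interval $I\subset(0,\infty)$,
\begin{equation}
\int_0^1\frac{dx}{x}\int_Idy\,[\chi_\sigma(y+x)-\chi_\pi(y)]^2<\infty . \label{log}
\end{equation}
The inner integral tends to $\int_I(\chi_\sigma-\chi_\pi)^2$ as $x\to0$, and this limit must vanish.

All light particles thus share one function $\chi$. Their contact amplitude is $2\lambda(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})$, whose square sums to $12N(N+2)\lambda^2$. Its contribution $Q_0$ to $Q$ and the source are
\begin{equation}
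Q_0=\frac32N(N+2)A,\qquad L[\chi]=\frac{N}{2\pi^2}\int dp\,p^3u^2\chi .
\end{equation}
We write $H_0=H[Q_0]$ and call its maximizer $\chi_0$.

\subsection{Case I}

Here $Q=Q_0+rD$ and $s/T^3$ is constant, so $F$ is constant above $T_c$. For later use we treat a slightly more general form. In case II the reactions $\phi\phi\leftrightarrow SS$ and $\phi S\leftrightarrow\phi S$ have amplitude $2b\lambda$. They add $b^2B_m$ to $Q$, where
\begin{equation}
B_m[\chi]=N\int_{\phi\phi\to SS}d\Gamma\,|X+X'|^2+2N\int_{\phi S\to\phi S}d\Gamma\,|X-X'|^2 \label{B}
\end{equation}
and $X$, $X'$ belong to the two light legs. Define
\begin{equation}
H(m,r)=H[Q_0+b^2B_m+rD],
\end{equation}
with maximizer $\chi_{m,r}$. Case I corresponds to $b=0$.

As a maximum of nonincreasing linear functions of $r$, $H(m,r)$ is convex and nonincreasing in $r$. It is also continuous at $r=0$, because smooth functions with compact support in $(0,\infty)$ have finite $D$ and are dense in the norm (\ref{coer}).

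We claim that $H(0,r)$ is \emph{strictly} decreasing. Suppose that $H(0,r')=H(0,r)$ with $r'<r$. Using $\chi=\chi_{0,r}$ as a trial function at $r'$ shows that $D[\chi]=0$. Then $\chi(x+y)=\chi(x)+\chi(y)$ almost everywhere, so $\chi=\kappa p$ with $\kappa$ constant. The stationarity condition becomes
\begin{equation}
\kappa\,(Q_0+b^2B_0)(p,\xi)=L[\xi]
\end{equation}
for all smooth $\xi$ of compact support, where the left side is the associated bilinear form. Take $\xi$ to be a fixed nonnegative bump, translated to a large momentum $P$. The right side is at least $cP^3e^{-P}$. On the left, the tensor built from $\chi=p$ is bounded by twice the collision energy. By Eq.~(\ref{W}) of the Appendix, the left side is then at most $CP^2e^{-P}$. This is a contradiction, and the claim follows. Since $r$ falls as $T$ rises, $F$ is strictly increasing below $T_c$ in case I.

Next we find the slope at $T_c$. Set $b=0$ and drop the label $m$. Using each maximizer as a trial function for the other problem gives
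\begin{equation}
D[\chi_r]\leq\frac{H_0-H(r)}{r}\leq D[\chi_0].
\end{equation}
By Eq.~(\ref{mono}), $\chi_r\to\chi_0$ as $r\to0$. Fatou's lemma then gives $H'(0)=-D[\chi_0]$.

This integral has been evaluated for another purpose. Moore showed that a small mass $m_{\rm th}$ removes soft targets from the $2\leftrightarrow2$ collision term. In our notation, Eq.~(13) of Ref.~\cite{Moore} reads $\delta A=-(m_{\rm th}/T)\,D/[4\pi(N-1)]$. Evaluating this on $\chi_0$, for one field with amplitude $\mathcal T$, he obtained
\begin{equation}
\eta=\left(3033.54+1548.3\,\frac{m_{\rm th}}{T}\right)\frac{T^3}{|\mathcal T|^2}. \label{Moore}
\end{equation}
Hence $D[\chi_0]/A[\chi_0]=4\pi(N-1)c_M$, with $c_M=1548.3/3033.54\simeq0.510$. We also have $H_0=\frac32N(N+2)A[\chi_0]$, and $dr/d\tau=-(N+2)/6$ just below $T_c$. Therefore
\begin{equation}
\frac{d\ln F}{d\tau}\bigg|_{\tau\to1^-}=\frac{4\pi c_M}{9}\,\frac{N-1}{N},
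\end{equation}
which is the first part of Eq.~(\ref{resI}).

As $r\to\infty$, Eq.~(\ref{lim}) restricts $\chi$ to multiples of $p$. Thus $H(\infty)=L[p]^2/Q_0[p]$, with $L[p]=2\pi^2N/15$. We bound $A[p]$ by comparison with the classical form $A_{\rm cl}$. In that form the weight $\prod_iu_i=e^{-E}\prod_i(1+n_i)$ is replaced by $e^{-E}$, where $E$ is the total incoming energy. Denicol and Noronha \cite{DN} diagonalized $A_{\rm cl}$ with Laguerre polynomials. In our normalization, their spin two result is
\begin{equation}
A_{\rm cl}\Big[p^2\sum_ja_jL_j^{(5)}(p)\Big]=\frac1{32\pi^5}\sum_{j\geq0}\frac{j+1}{j+3}\,\frac{(j+5)!}{j!}\,a_j^2 .
\end{equation}
For $\chi=p$ the coefficients are $a_j=24\,j!/(j+5)!$. Summing by partial fractions gives $A_{\rm cl}[p]=(119-12\pi^2)/(8\pi^5)$.

By scaling, the integrand of $A_{\rm cl}[p]$ is distributed in $E$ as $E^5e^{-E}/5!$. Since $\ln(1+n)$ is convex, $\prod_i(1+n_i)\geq(1-e^{-E/2})^{-4}$. It follows that
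\begin{equation}
\frac{A[p]}{A_{\rm cl}[p]}\geq\sum_{j\geq0}\binom{j+3}{3}\left(1+\frac j2\right)^{-6}=\frac{32}{3}\big[\zeta(3)-\zeta(5)\big].
\end{equation}
The factors of $N$ cancel in $H(\infty)/H_0$, so we may use the normalization of Eq.~(\ref{Moore}), in which the collision form is $A/8$:
\begin{equation}
\frac{H(\infty)}{H_0}=\frac{1}{3033.54}\,\frac{8\,(2\pi^2/15)^2}{15\,A[p]}\leq\frac{2273.1}{3033.54}<0.75 . \label{drop}
\end{equation}
This completes case I.

\subsection{Case II}

Now
\begin{equation}
F=\frac{H(m,r)}{15\,[N\hat s(0)+\hat s(m)]},\qquad m=\frac{m_c}{\tau}, \label{FII}
\end{equation}
and we need the dependence of $B_m$ on $m$.

Let $p$ and $p'$ be the energies of the light legs, and let $(\omega,\mathbf q)$ be the four-momentum that they give to the heavy legs. Thus $\omega=p+p'$ for annihilation, $\omega=p-p'$ for scattering, and $|p-p'|\leq q\leq p+p'$. Write the heavy energies as $|z\pm\omega/2|$, with $z>0$ for scattering. At fixed $\omega$, $q$ and $z$, the heavy momentum along $\mathbf q$ does not depend on $m$. The mass enters only through the condition that the transverse momentum be real. In both channels,
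\begin{equation}
d\Gamma=\frac{dp\,dp'\,dq\,dz}{256\pi^5}\,\frac{u(p)u(p')}{2|\cosh z-\cosh(\omega/2)|}\;\theta\!\left(\frac{(\omega^2-q^2)(q^2-4z^2)}{4q^2}-m^2\right). \label{cut}
\end{equation}
The factors $|X\pm X'|^2$ depend only on $p$, $p'$ and $q$. So $B_m$ decreases with $m$, and $B_m\uparrow B_0$ as $m\to0$.

This settles the symmetric phase. As $T$ rises, $m$ falls, $H(m,0)$ does not increase, and $\hat s(m)$ increases with nonzero slope. Hence $F$ is strictly decreasing for $\tau\geq1$, and it falls at least linearly near $\tau=1$.

Below $T_c$ the same effect competes with the decays. To bound it, let $w_m(p,p')$ be the measure in Eq.~(\ref{B}), integrated over $q$ and $z$ and summed over the two channels. We show that $w_m$ is convex in $m^2$.

For scattering, the step function requires $z>\frac q2[1+4m^2/(q^2-\omega^2)]^{1/2}$. This lower limit is concave in $m^2$ and the integrand decreases with $z$, so the $z$ integral is convex in $m^2$. For annihilation, use $y=2z/q\in(-1,1)$ and $\nu=\omega^2-q^2\in(0,4pp')$, so that $dq\,dz=d\nu\,dy/4$. The step function requires $\nu>4m^2/(1-y^2)$. At fixed $y$ the integrand is nonincreasing in $\nu$, so the $\nu$ integral is convex in $m^2$ too.

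For $m'<m$, put $\delta=1-m'^2/m^2$. Convexity gives $w_{m'}-w_m\leq\delta\,(w_0-w_m)$. Since $|X\pm X'|^2\leq2[\chi(p)^2+\chi(p')^2]$,
\begin{equation}
B_{m'}[\chi]-B_m[\chi]\leq\delta\,Z_m[\chi],\qquad Z_m[\chi]=2\int dp\,dp'\,(w_0-w_m)\big[\chi(p)^2+\chi(p')^2\big].
\end{equation}
By Eq.~(\ref{W}), $Z_m[\chi]\leq C\|\chi\|^2$ uniformly in $m$. By dominated convergence, $Z_m[\chi]\to0$ as $m\to0$ for each $\chi$.

For $\tau\geq\tau_0$, Eq.~(\ref{r}) and $J(T_c)\leq T_c^2/12$ give $r\leq R\equiv(N+2+b)/(12\tau_0^2)$, whatever the value of $m_c$. Using $\chi_{m,r}$ as a trial function at $m'$, we find
\begin{equation}
H(m,r)-H(m',r)\leq b^2\,\delta\,\bar Z(m),\qquad\bar Z(m)=\sup_{0\leq r\leq R}Z_m[\chi_{m,r}]. \label{dm}
\end{equation}

The function $\bar Z(m)$ vanishes as $m\to0$. To see this, note that $H(m,r)\to H(0,r)$ by Eq.~(\ref{lim}). The convergence is uniform on $[0,R+1]$, because the functions are monotonic in $r$ and the limit is continuous. By Eqs.~(\ref{coer}) and (\ref{mono}), $\chi_{m,r}\to\chi_{0,r}$ in norm, uniformly in $r$. The same equations show that $\chi_{0,r}$ is continuous in $r$, so these limits form a compact set. On a compact set the uniformly bounded forms $Z_m$ tend to zero uniformly, as required.

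The effect of the decays does not vanish with $m$. For $r'<r\leq R$ and small $m'$, convexity in $r$ gives
\begin{equation}
H(m',r')-H(m',r)\geq(r-r')\big[H(m',R)-H(m',R+1)\big]\geq c_1(r-r'). \label{dr}
\end{equation}
Here $c_1=\frac12[H(0,R)-H(0,R+1)]$, which is positive because $H(0,r)$ is strictly decreasing.

Now take $\tau_0\leq\tau<\tau'\leq1$, and let primes denote values at $\tau'$. Then $\delta=1-\tau^2/\tau'^2$, and Eq.~(\ref{r}) gives $r-r'\geq(N+2)\delta/12$. Combining Eqs.~(\ref{dm}) and (\ref{dr}),
\begin{equation}
H(m',r')-H(m,r)\geq\delta\left[\frac{N+2}{12}c_1-b^2\bar Z(m)\right]\geq\frac{N+2}{24}\,c_1\delta
\end{equation}
once $m_c/\tau_0$ is small enough. With $H(m,r)\leq H_0$ and Eq.~(\ref{ds}), this gives
\begin{equation}
\frac{F(\tau')}{F(\tau)}\geq\frac{1+(N+2)c_1\delta/(24H_0)}{1+m^2\delta/[12N\hat s(0)]}\geq1+c\,\delta
\end{equation}
for small $m_c$. So $F$ is strictly increasing on $[\tau_0,1]$. Setting $\tau'=1$ gives the low temperature side of the cusp.

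For the absolute maximum, use Eq.~(\ref{drop}) to choose $\tau_0$ such that $H\leq0.76H_0$ for $\tau\leq\tau_0$ in case I. The same bound holds in case II, where $Q$ is larger. Next choose $b$ such that $H(m,0)\geq H_0-b^2B_0[\chi_0]\geq0.96H_0$. For $\tau\leq\tau_0$, Eq.~(\ref{FII}) then gives $F(\tau)/F(1)\leq(0.76/0.96)(N+1)/N$, which is less than one for $N\geq4$. Taking $m_c$ small covers $\tau\geq\tau_0$.

\subsection{Case III}

The drop below $T_c$ in case I is finite because collinear decays cannot relax the function $\chi=p$. Decays of heavy particles have no such limitation. Here the broken symmetry is $Z_2$, as in Ref.~\cite{CHL}, and the condensate induces $S_k'\leftrightarrow S_k\sigma$ with amplitude $2b\lambda v$. A $\sigma$ of any energy $p$ can be absorbed by an $S_k$ of energy $E\geq p/3+3m^2/(4p)$. Hence
\begin{eqnarray}
Q&=&Q_0+b^2K\big(\widetilde B_m+rG_m\big),\notag\\
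G_m[\chi]&=&\frac1{8\pi^3}\int_0^\infty dp\,u(p)\chi(p)^2\int_{p/3+3m^2/(4p)}^\infty dE\,u(E)u(E+p).
\end{eqnarray}
The form $G_m$ decreases with $m$ and vanishes only for $\chi=0$.

The form $\widetilde B_m\geq0$ collects the contact reactions with two light legs and two heavy legs of one pair, including $S_k'\leftrightarrow S_k\phi\phi$. It does not depend on $b$ or $K$, and it is finite for bounded $\chi$. Indeed, in the variables of Eq.~(\ref{cut}) the integral over the heavy energy is bounded, since both heavy energies exceed $m$. What remains is at most $C\int dp\,dp'\min(p,p')u(p)u(p')<\infty$.

The entropy is $s/T^3=\hat s(0)+K\Sigma(m)$, with $\Sigma(m)=\hat s(m)+\hat s(2m)$. Given $\epsilon$, first choose $m_c$ so large that
\begin{equation}
\frac{\Sigma(m_c)}{\Sigma\big(m_c/(1+\epsilon)\big)}<\frac\epsilon4 . \label{mc}
\end{equation}
This is possible because $\Sigma$ decays exponentially. Then set $b=K^{-3/5}$ and take $K$ large, so that
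\begin{equation}
b^2K=K^{-1/5}\to0,\qquad b^3K^2=K^{1/5}\to\infty .
\end{equation}

At $T_c$ we have $r=0$. Take a bounded trial function with $2L-Q_0>H_0/2$. Since $b^2K\to0$, it gives $H\geq H_0/2$ for large $K$.

For $\tau\geq1+\epsilon$ we use $H\leq H_0$. Then, by Eq.~(\ref{mc}),
\begin{equation}
\frac{F(\tau)}{F(1)}\leq2\,\frac{\hat s(0)+K\Sigma(m_c)}{K\Sigma\big(m_c/(1+\epsilon)\big)}<\epsilon
\end{equation}
for large $K$.

For $\epsilon\leq\tau\leq1-\epsilon$, Eq.~(\ref{r}) gives $r\geq c\,bK$, because $J$ is proportional to $K$. Therefore
\begin{equation}
\frac{F(\tau)}{F(1)}\leq\frac{2\,\Sigma(m_c)}{H_0\,\Sigma(m_c/\epsilon)}\;H\big[Q_0+cK^{1/5}G_{m_c/\epsilon}\big].
\end{equation}
As $K\to\infty$, the form on the right increases to infinity for every $\chi\neq0$. By Eq.~(\ref{lim}), the right side tends to zero. A finite $K$ thus suffices, and Eq.~(\ref{resIII}) is proved.

\subsection{Approximations}

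The statements above concern the leading order function $F$. Their application to the field theory has the following limits.

First, the Boltzmann equation has been derived diagrammatically for one scalar field \cite{Jeon}. Its use with several fields and with decays rests on the power counting given above.

Second, the mean field treatment fails for $|\tau-1|\lesssim\lambda$. Like Ref.~\cite{CHL}, we make no claim about the fine structure inside this window. By Eq.~(\ref{Moore}), the light masses raise $\eta$ near $T_c$ by a relative amount of order $\sqrt{\lambda|\tau-1|}$. This accounts for the minimum in the pure one-component theory \cite{Chen07}, where no decay is open and $F$ is constant. In our models it competes with a term linear in $\tau-1$ only inside the window. At small finite $\lambda$, the peak is located at $T_c$ up to a shift that vanishes with $\lambda$.

Third, for $N\geq2$ the condition $\chi_\sigma=\chi_\pi$ is enforced only by a logarithm of $\lambda$, as Eq.~(\ref{log}) shows. The limit may therefore be approached slowly below $T_c$. The sign of the effect does not depend on this logarithm. The decay term is nonnegative, and for small $m_\sigma/T$ it is strictly positive on $\chi_0$. Nor does the logarithm enter the initial slope, since $\chi_0$ is $O(N)$ symmetric. Case III has no such logarithm.

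Fourth, $\lambda\to0$ is taken first. The results do not extend to $T\to0$ at fixed $\lambda$, where $\eta/s$ eventually grows again. In case III the coupling must be taken smaller as $\epsilon$ decreases.

Finally, these peaks are unrelated to the weak divergence of $\eta$ at a liquid-gas critical point \cite{HH}. That divergence comes from critical fluctuations. The peaks found here keep their relative height and width as the critical region shrinks to zero.

\section{Conclusion}

In weakly coupled scalar theories, a condensate can open decays whose rate is of the same order as that of two-body scattering. These decays lower the viscosity. As a result, $\eta/s$ in the $O(N)$ model with $N\geq2$ rises toward $T_c$ from below. Coupling the model to one massive scalar turns $T_c$ into a strict cusp maximum. With more massive fields, $\eta/s$ at $T_c$ can exceed its values on both sides by any factor, within any fixed fractional distance of $T_c$. Without further information about the system, a second order phase transition therefore implies neither a minimum of $\eta/s$ nor a value within a fixed factor of the minimum.

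\appendix

\section{Bounds on the collision integral}

For four massless particles, integrating over the angles gives
\begin{equation}
d\Gamma=\frac{dp_1\,dp_2\,dp_3}{128\pi^5}\,\min_ip_i\;u_1u_2u_3u_4,\qquad p_4=p_1+p_2-p_3 . \label{ps}
\end{equation}
Let $E=p_1+p_2$ and $W_j(p)=\int d\Gamma\,E^j\delta(p_1-p)$. We first show that
\begin{equation}
W_0(p)\leq Cp\,u(p)^2\quad(p>0),\qquad W_1(p)\leq Cp^2e^{-p}\quad(p\geq1). \label{W}
\end{equation}

Put $a=\min(p_1,p_2)$. Using $u_3u_4=u(E)(1+n_3+n_4)$ and $n(x)\leq1/x$, the $p_3$ integral gives
\begin{equation}
W_j(p_1)\leq Cu_1\int_0^\infty dp_2\,u_2\,u(E)\,E^j\,a\left[E+2+2\ln\frac Ea\right].
\end{equation}
For $p_1\leq1$ and $j=0$, use $u(x)\leq1/x$. The first term of the integral is at most $\int dp_2\,p_2u_2$. The others are at most $2\int dp_2\,a[1+\ln(E/a)]/(p_2E)$, which converges and is independent of $p_1$ by scaling. So $W_0\leq C/p_1$. For $p_1\geq1$, use $u_1u_2u(E)\leq Ce^{-p_1}n_2$, $a\leq p_2$ and $a\ln(E/a)\leq\sqrt{p_2E}$. This gives $W_j\leq Cp_1^{1+j}e^{-p_1}$ and proves Eq.~(\ref{W}).

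Write $\Delta=X_1+X_2-X_3-X_4$. The upper bound in Eq.~(\ref{coer}) follows from Eq.~(\ref{W}) and $|\Delta|^2\leq4\sum_i\chi_i^2$.

For the lower bound, fix $\mathbf p_1$ and $\mathbf p_2$ in the $xz$ plane, with their sum along $z$. Let $\theta_1$ and $\theta_2$ be their angles to the $z$ axis, with sines $s_i$ and cosines $c_i$. The measure is invariant under rotations of the outgoing pair about this axis. Averaging over these rotations removes the $xx-yy$ and $xz$ components of $X_3+X_4$. By Jensen's inequality, the average of $|\Delta|^2$ is therefore at least
\begin{equation}
\frac34\left[(\chi_1s_1^2+\chi_2s_2^2)^2+(\chi_1s_1c_1-\chi_2s_2c_2)^2\right]\geq\frac34\,\chi_1^2\,s_1^2\sin^2(\theta_1+\theta_2). \label{az}
\end{equation}
The last step projects the two entries onto the unit vector $(c_2,s_2)$.

Keep only $\pi/3\leq\theta_1+\theta_2\leq2\pi/3$, where $s_1\geq c\,p_2/(p_1+p_2)$. The statistical weight is $n_1n_2(1+n_3)(1+n_4)$, and the integral of the last two factors over the outgoing pair is at least $\max(1,E^{-2})/(8\pi)$. Keep $p_1\leq p_2\leq2p_1$ if $p_1\leq1$, and $1\leq p_2\leq2$ otherwise. The result is
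\begin{equation}
A[\chi]\geq c\int_0^\infty\frac{dp}{p}\,e^{-p}\chi^2 . \label{weak}
\end{equation}
This controls the part of $\|\chi\|^2$ with $p\leq6$.

For the rest, integrate $\chi_1^2\leq4(|\Delta|^2+\chi_2^2+\chi_3^2+\chi_4^2)$ over the collisions with $p_1\geq6$, $1\leq p_2\leq2$ and $p_1/3\leq p_3\leq p_1/2$. There the measure (\ref{ps}) lies between two constant multiples of $e^{-p_1}dp_1dp_2dp_3$. Also $p_1\geq\frac32(p_j-2)$ for $j=3,4$. Hence
\begin{equation}
c\int_6^\infty dp\,p\,e^{-p}\chi^2\leq A[\chi]+C\int_1^\infty dp\,e^{-3p/2}\chi^2 .
\end{equation}
By Eq.~(\ref{weak}), the last term is at most $CA[\chi]$. This proves Eq.~(\ref{coer}). The Cauchy--Schwarz inequality then gives $L^2\leq C\|\chi\|^2\leq CA$.

Equation (\ref{az}) also holds for a massive species. Keeping $1\leq p_2\leq2$ for all $p_1$ bounds its elastic collision form below by $c\int dp\,p^2(1+p)^{-3}e^{-p}\chi^2$, with $c$ depending on the mass. That form therefore vanishes only for $\chi=0$, and it bounds $L^2$ in the same way.

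\end{document}
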